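# The sharp constant in the concentration–compactness principle for variable exponent spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a concentration–compactness principle for $W_0^{1,p(\cdot)}(\Omega)\subset L^{q(\cdot)}(\Omega)$ with an explicit constant at each atom. Here $p$ is log-Hölder continuous and $q\le p^*$ is only measurable. If the modulus of continuity of $p$ is $o(1/\log(1/t))$, the constant is optimal for every $q$. This solves a problem of Fernández Bonder, Saintier and Silva on the localized Sobolev constant. For general log-Hölder $p$, the inequality with the Aubin–Talenti constant can fail. For $q=p^*$ we find its sharp replacement in terms of the local log-Hölder constant. We also characterize compactness of the embedding.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$ is bounded and open, $n\ge2$, and $p\in C(\overline\Omega)$ satisfies $1<\min p\le\max p<n$. We write $p^*=np/(n-p)$ and $p'=p/(p-1)$. The exponent $q$ is measurable, with $1\le q\le p^*$.

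Let $W$ be the closure of $C_c^\infty(\Omega)$ in $W^{1,p(\cdot)}(\Omega)$. Its elements are extended by zero. Using Luxemburg norms, put
$$
S(O)=\inf_{0\ne v\in C_c^\infty(O)}\frac{\|\nabla v\|_{p(\cdot)}}{\|v\|_{q(\cdot)}},\qquad
\Sigma(x)=\lim_{\rho\to0}S(\Omega\cap B_\rho(x))\in[S(\Omega),\infty]
$$
for open $O\subset\Omega$ and $x\in\overline\Omega$. For a number $P\in(1,n)$, let $S_P=\inf\|\nabla U\|_P/\|U\|_{P^*}$ be the Aubin–Talenti constant of $\mathbb R^n$ [1].

We call $(u,\mu,\nu)$ a *limit triple* if there are $u_j\rightharpoonup u$ in $W$ such that $|\nabla u_j|^{p}dx\to\mu$ and $|u_j|^qdx\to\nu$ weakly-\* as finite measures on $\overline\Omega$.

### Known results

Extending Lions [2], Fernández Bonder and Silva [3] proved for continuous $q$ that every limit triple satisfies
$$
\nu=|u|^{q}dx+\sum_i\nu_i\delta_{x_i},\qquad \mu\ge|\nabla u|^pdx+\sum_i\mu_i\delta_{x_i},\tag{1.1}
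$$
with at most countably many distinct points $x_i$ and $\nu_i,\mu_i>0$. They showed that the $x_i$ lie in $\mathcal A=\{q=p^*\}$ and that $S(\Omega)\nu_i^{1/p^*(x_i)}\le\mu_i^{1/p(x_i)}$. Their proof uses $S(\Omega)>0$. Fu [4] independently treated $q=p^*$.

Fernández Bonder, Saintier and Silva [5] improved the inequality to
$$
\Sigma(x_i)\,\nu_i^{1/p^*(x_i)}\le\mu_i^{1/p(x_i)},\tag{1.2}
$$
and in [6] they constructed sequences attaining it. What remains is to find $\Sigma$.

Assuming that $p$ and $q$ have modulus of continuity $o(1/\log(1/t))$, they proved $\Sigma(x)\le S_{p(x)}$ on $\mathcal A\cap\Omega$. They proved equality when $p$ and $p^*/q$ have a strict local minimum at $x$, and left the general case as an open problem [5, §§1, 6].

The principle has since been extended to unbounded domains and to anisotropic, double phase and Musielak–Orlicz spaces [7–10]. To my knowledge, these extensions also use embedding constants that are not evaluated.

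### New results

Suppose that $p$ is log-Hölder continuous, that is, $|p(y)-p(z)|\le C/\log(e+1/|y-z|)$. Put $\alpha=n/p^*=n/p-1$. For $x\in\overline\Omega$ define
$$
M(x)=\exp\Big(\limsup_{y,z\to x,\ y\neq z}|\alpha(y)-\alpha(z)|\log\frac1{|y-z|}\Big)\in[1,\infty),
$$
$$
\Theta(x)=\limsup_{y\to x,\ r\to0}\ \frac1{|B_r|}\int_{\Omega\cap B_r(y)}r^{\,\alpha(\xi)(p^*(\xi)-q(\xi))}\,d\xi\in[0,1].
$$
The number $M$ measures the local log-Hölder constant of $p$. We have $M\equiv1$ when $p$ has modulus $o(1/\log(1/t))$, for example when $p$ is Hölder continuous. The number $\Theta$ is a weighted density of the set where $q$ is nearly critical.

For numbers $1<P<n$, $M\ge1$ and $0<\Theta\le1$, set
$$
g(t)=\max\big\{\Theta+t^{P'},\ \ \Theta M^{P^*}+(1-\Theta+\Theta M^{-P'})\,t^{P'}\big\},
$$
$$
\sigma(P,M,\Theta)=S_P\left(\frac{\int_0^\infty g(t)^{1-n}\,t^{n-1}dt}{\int_0^\infty(1+t^{P'})^{1-n}\,t^{n-1}dt}\right)^{1/n}.\tag{1.3}
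$$
Set $\sigma(P,M,0)=\infty$. Since $\Theta+t^{P'}\le g(t)\le\Theta M^{P^*}+t^{P'}$, scaling gives
$$
M^{-1}\Theta^{-1/P^*}S_P\le\sigma(P,M,\Theta)\le\Theta^{-1/P^*}S_P .
$$
Both inequalities are strict if $M>1$ and $\Theta>0$.

We say that $\Omega$ satisfies the *cone condition* if each of its points is the vertex of a cone in $\Omega$ congruent to a fixed finite cone. Lipschitz domains satisfy it.

**Theorem A.** *Let $p$ be log-Hölder continuous. Every limit triple satisfies (1.1), with $\Theta(x_i)>0$ and*
$$
\sigma\big(p(x_i),M(x_i),\Theta(x_i)\big)\,\nu_i^{1/p^*(x_i)}\le\mu_i^{1/p(x_i)}.\tag{1.4}
$$
*If $M\equiv1$, this reads*
$$
S_{p(x_i)}\,\nu_i^{1/p^*(x_i)}\le\Theta(x_i)^{1/p^*(x_i)}\mu_i^{1/p(x_i)}.\tag{1.5}
$$
*Conversely, suppose that $M\equiv1$ and that $\Omega$ satisfies the cone condition. Then any $u\in W$ and finite measures $\mu,\nu$ satisfying (1.1) and (1.5) form a limit triple.*

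Theorem A rests on the following evaluation of $\Sigma$.

**Theorem B.** *Let $p$ be log-Hölder continuous and $x\in\overline\Omega$. Write $P=p(x)$, $M=M(x)$, $\Theta=\Theta(x)$. Then*
$$\Sigma(x)\ge\sigma(P,M,\Theta).$$
*If $x\in\Omega$, or if $\Omega$ satisfies the cone condition, then also*
$$\Sigma(x)\le S_P\,\Theta^{-1/P^*}\big(\Theta+(1-\Theta)M^P\big)^{1/P}.$$
*In that case $\Sigma(x)<\infty$ if and only if $\Theta>0$, and $\Sigma(x)=S_P\Theta^{-1/P^*}$ whenever $M=1$.*

Under the hypotheses of [5] we have $M=\Theta=1$ on $\mathcal A\cap\Omega$, as one sees by taking $y=x$ in the definition of $\Theta$. Hence **$\Sigma(x)=S_{p(x)}$ at every point of $\mathcal A\cap\Omega$**, which solves the problem posed there.

The next result shows that the dependence on $M$ is sharp, and that the log-Hölder modulus cannot be weakened.

**Theorem C.** *Let $q=p^*$.*

*(a) For every $x\in\Omega$, $P\in(1,n)$ and $M>1$, there is a log-Hölder exponent $p$ with $p(x)=P$, $M(x)=M$ and*
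$$\Sigma(x)=\sigma(P,M,1)<S_P.$$
*For this exponent, some limit triple has an atom at $x$ with equality in (1.4).*

*(b) Let $\omega$ be a concave modulus of continuity with $\limsup_{t\to0}\omega(t)\log(1/t)=\infty$. There is an exponent $p$ with modulus $C\omega$ for which $(0,0,\nu)$ is a limit triple for every finite measure $\nu\geq 0$ on $\overline\Omega$.*

**Corollary D.** *Let $p$ be log-Hölder continuous and let $\Omega$ satisfy the cone condition. The embedding $W\subset L^{q(\cdot)}(\Omega)$ is compact if and only if, for every $A>0$,*
$$
\lim_{r\to0}\ \sup_y\ r^{-n}\Big|\Big\{\xi\in\Omega\cap B_r(y):\ p^*(\xi)-q(\xi)\le\frac A{\log(1/r)}\Big\}\Big|=0.\tag{1.6}
$$

Sufficient conditions for compactness were given in [11–13]. For constant $p$, the question has also been studied by Ishiwata and Hashizume [14].

When $M>1$ and $0<\Theta<1$ hold simultaneously, we do not claim that $\sigma$ is the best lower bound in terms of $P,M,\Theta$.

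The proof blows up the exponents. This produces a constant exponent problem with bounded weights, which may oscillate rapidly. Their weak limits lie in a convex set determined by $M$ and $\Theta$. In Section 3 we find the sharp Sobolev constant over all weights in such a set.

## 2. Limit triples in terms of $\Sigma$

Write $E(v)=\int_\Omega|\nabla v|^p$ and $N(v)=\int_\Omega|v|^q$. We use the following standard facts [15, 16]: $W$ is separable and reflexive, and the Hölder, Poincaré and norm–modular inequalities hold. If $p$ is log-Hölder continuous, then [16, Theorem 8.3.1]
$$
\|v\|_{p^*(\cdot)}\le C\|\nabla v\|_{p(\cdot)}\qquad(v\in W),\tag{2.1}
$$
so $S(\Omega)>0$.

**In this section we assume only that $p$ is continuous and $S(\Omega)>0$.** We use two elementary facts. First, uniformly for $s$ in a bounded subset of $[1,\infty)$,
$$
\big||\xi+\eta|^s-|\xi|^s\big|\le\varepsilon|\xi|^s+C_\varepsilon|\eta|^s.\tag{2.2}
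$$
Second, if $v_j\rightharpoonup0$ in $W$ and $\delta>0$, then
$$
\int_\Omega|v_j|^p\to0,\qquad\int_{\{q\le p^*-\delta\}}|v_j|^q\to0.\tag{2.3}
$$
To prove (2.3), cover $\overline\Omega$ by finitely many small balls $B$ and apply the Rellich theorem in $W^{1,s}(B)$ with $s=\inf_{B\cap\Omega}p$.

For $x\in\overline\Omega$ put
$$P=p(x),\qquad \kappa=P^*/P>1,\qquad\Gamma=\Gamma(x)=\Sigma(x)^{-P^*}\in[0,\infty).$$
A bounded sequence $(v_j)$ in $W$ *concentrates at $x$* if $v_j=0$ outside $B_{\rho_j}(x)$, with $\rho_j\to0$. It has *masses* $(\mu_0,\nu_0)$ if $E(v_j)\to\mu_0$ and $N(v_j)\to\nu_0$.

**Lemma 2.1.** *If $(v_j)$ concentrates at $x$ with masses $(\mu_0,\nu_0)$, then*
$$\|\nabla v_j\|_{p(\cdot)}\to\mu_0^{1/P},\qquad\|v_j\|_{q(\cdot)}\to\nu_0^{1/P^*},\qquad\nu_0\le\Gamma\mu_0^\kappa .$$
*For each $\mu_0\geq0$, some sequence in $C_c^\infty(\Omega)$ concentrates at $x$ with masses $(\mu_0,\Gamma\mu_0^\kappa)$.*

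*Proof.* We have $v_j\rightharpoonup0$. By continuity of $p$ and (2.3), for each $\lambda>0$ the sequence $(\lambda v_j)$ has masses $(\lambda^P\mu_0,\lambda^{P^*}\nu_0)$. This gives the limits of the norms.

The inequality follows because $v_j$ lies in the closure of $C_c^\infty(\Omega\cap B_{2\rho_j}(x))$. For the last assertion, choose $v_j\in C_c^\infty(\Omega\cap B_{1/j}(x))$ with $\|\nabla v_j\|_{p(\cdot)}=1$ and $\|v_j\|_{q(\cdot)}\to1/\Sigma(x)$, and multiply by $\mu_0^{1/P}$. ∎

The next proposition extends the results of [3, 5, 6] to measurable $q$. Its proof follows the ideas of those papers and of [2, 17].

**Proposition 2.2.** *Let $u\in W$, and let $\mu,\nu$ be finite measures on $\overline\Omega$. Then $(u,\mu,\nu)$ is a limit triple if and only if it satisfies (1.1) and (1.2).*

*Proof. Necessity.* Put $v_j=u_j-u$. Along a subsequence, $v_j\to0$ a.e., $|\nabla v_j|^pdx\to\mu'$ and $|v_j|^qdx\to\nu'$.

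By (2.2), the functions
$$\big(\big||u_j|^q-|v_j|^q-|u|^q\big|-\varepsilon|v_j|^q\big)_+$$
are dominated by $(C_\varepsilon+1)|u|^q$, and they tend to zero a.e. Hence $\nu=|u|^qdx+\nu'$. This is the argument of Brezis and Lieb [18].

Also by (2.2), $|\mu-\mu'|\le\varepsilon\mu'+C_\varepsilon|\nabla u|^pdx$. So $\mu(\{x\})=\mu'(\{x\})$ for all $x$. Weak lower semicontinuity gives $\mu\ge|\nabla u|^pdx$.

Fix $x\in\overline\Omega$. Choose a ball $B$ centred at $x$ and $\delta>0$ such that
$$p_1:=\sup_{B\cap\Omega}p<q_1:=\inf_{B\cap\Omega}p^*-\delta.$$
Let $\phi\in C_c^\infty(B)$ with $0\le\phi\le1$. By (2.2) and (2.3),
$$\limsup_j E(\phi v_j)\le\mu'(\operatorname{supp}\phi).\tag{2.4}$$
By (2.3), the norm–modular inequalities and $S(\Omega)>0$,
$$
\limsup_j N(\phi v_j)\le C\limsup_j\|\phi v_j\|_{q(\cdot)}^{q_1}\le C\mu'(\operatorname{supp}\phi)^{q_1/p_1},
$$
with $C$ independent of $\phi$. Thus $\nu'(K)\le C\mu'(K)^{q_1/p_1}$ for all compact, and hence all Borel, sets $K\subset B$.

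After removing the atoms of $\mu'$, we can partition $B$ into finitely many sets of arbitrarily small $\mu'$-measure. Since $q_1>p_1$, summing over the partition shows that $\nu'$ is carried by the atoms of $\mu'$.

Finally, let the support of $\phi$ shrink to $x$, keeping $\phi=1$ near $x$. By (2.4), a diagonal sequence $\phi_kv_{j_k}$ concentrates at $x$ with masses $\mu_0\le\mu(\{x\})$ and $\nu_0\ge\nu(\{x\})$. Lemma 2.1 gives (1.1) and (1.2) with $\mu_i=\mu(\{x_i\})$.

*Sufficiency.* The set $\mathcal L$ of limit triples has two properties. Neither uses $S(\Omega)>0$.

(i) It is sequentially closed, because the weak topologies involved are metrizable on bounded sets.

(ii) If some $(v_k)$ concentrates at $x$ with masses $(\mu_0,\nu_0)$, then $\mathcal L$ is stable under adding $(0,\mu_0\delta_x,\nu_0\delta_x)$.

To prove (ii), let $(u_j)$ generate a given triple. For fixed $j$, (2.2) shows that $(u_j+v_k)_k$ generates
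$$(u_j,\ |\nabla u_j|^pdx+\mu_0\delta_x,\ |u_j|^qdx+\nu_0\delta_x).$$
Now let $j\to\infty$ and use (i).

All masses $(\mu_0,0)$ occur at every $x$. Indeed, take rapidly oscillating $v_k\in C_c^\infty(\Omega\cap B_{1/k}(x))$ with $|v_k|\le1$ and $E(v_k)=\mu_0$. By Lemma 2.1 and (ii), we may therefore add any $(0,\mu_0\delta_x,\nu_0\delta_x)$ with $\nu_0\le\Gamma\mu_0^\kappa$.

Start from $(u,|\nabla u|^pdx,|u|^qdx)\in\mathcal L$ and add the first $k$ atoms in (1.1). Next add the nonnegative measure $\mu-|\nabla u|^pdx-\sum_{i\le k}\mu_i\delta_{x_i}$ to the second component. This is allowed by (i), since that measure is a limit of finite positive combinations of Dirac masses. Let $k\to\infty$ and use (i) again. ∎

**Theorem A follows at once from Proposition 2.2 and Theorem B.**

## 3. A sharp Sobolev inequality with measurable weights

In this section $P\in(1,n)$ is a number and $\alpha=n/P^*$. Note that $1/P'+1/P^*=1-1/n$. Let $D^{1,P}=\{U\in L^{P^*}(\mathbb R^n):\nabla U\in L^P\}$, in which $C_c^\infty$ is dense.

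Given finitely many pairs of positive numbers $(c_i,b_i)$, put
$$
G(X,Y)=\max_i(c_iX+b_iY),\qquad g(t)=G(t^{P'},1),\qquad I=\int_{\mathbb R^n}g(|z|)^{1-n}dz,
$$
$$
\beta=\alpha\,(P')^{1/P'}(P^*)^{1/P^*},\qquad\sigma_G=\beta\Big(\frac{nI}{n-1}\Big)^{1/n}.
$$
The integral $I$ is finite because $P<n$.

**Proposition 3.1.** *Let $c,b$ be measurable functions on $\mathbb R^n$ with $\operatorname{ess\,inf}c>0$ and $b\ge0$. Suppose that, for a.e. $z$,*
$$c(z)X+b(z)Y\le G(X,Y)\quad\text{for all }X,Y\ge0.\tag{3.1}$$
*Then every $U\in D^{1,P}$ satisfies*
$$
\Big(\int c^{1-P}|\nabla U|^P\Big)^{1/P}\ge\sigma_G\Big(\int b|U|^{P^*}\Big)^{1/P^*}.\tag{3.2}
$$
*Equality holds if $U(z)=g(|z|)^{-\alpha}$ and $(c(z),b(z))$ is a pair $(c_i,b_i)$ attaining the maximum in $g(|z|)$.*

The extremal is thus a minimum of Aubin–Talenti bubbles. The proof combines symmetrization, as in [1], with a calibration in the Emden–Fowler phase plane.

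*Proof.* Let $s_n$ be the area of the unit sphere in $\mathbb R^n$.

**Step 1: a plane region.** Define
$$
D=\big\{(v,\psi)\in[0,\infty)^2:\ G(\psi^{P'}/P',\,v^{P^*}/P^*)\le\alpha v\psi\big\}.
$$
This set is compact, because $1/P'+1/P^*<1$. It meets the axes only at the origin.

Introduce coordinates $t,Y>0$ by $v^{P^*}/P^*=Y$ and $\psi^{P'}/P'=t^{P'}Y$. Then
$$\alpha v\psi=\beta tY^{1-1/n},\qquad dv\,d\psi=\frac\beta nY^{-1/n}\,dY\,dt,$$
and $D\setminus\{0\}$ is given by $0<Y\le(\beta t/g(t))^n$. Therefore
$$
s_n|D|=\frac{s_n\beta^n}{n-1}\int_0^\infty t^{n-1}g(t)^{1-n}dt=\frac{\sigma_G^n}n.\tag{3.3}
$$
The projection of $D$ on the $v$-axis is an interval $[0,\bar v]$ with $\bar v>0$. By convexity in $\psi$, the section of $D$ over $v$ is an interval $[\psi_-(v),\psi_+(v)]$. The functions $\psi_\pm$ are bounded and semicontinuous.

**Step 2: reductions.** The weights $c^{1-P}$ and $b$ are bounded, so both sides of (3.2) are continuous on $D^{1,P}$. We may thus assume $0\le U\in C_c^\infty(B)$ for a ball $B$, with $U\not\equiv0$.

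Take polynomials $\pi_k\to U$ in $C^1(\overline B)$, and numbers $\delta_k\to0$ with $\delta_k>\sup_B|\pi_k-U|$. Then $(\pi_k-\delta_k)_+1_B\to U$ in $D^{1,P}$. So it suffices to treat a nonzero, nonnegative, compactly supported Lipschitz function $U$ whose positive level sets are null.

Let $A_1=\int c^{1-P}|\nabla U|^P$ and $A_2=\int bU^{P^*}$. We may assume $A_2>0$. The functional $J(U)=A_1/P-A_2/P^*$ satisfies
$$\sup_{\lambda>0}J(\lambda U)=\frac1n\big(A_1^{1/P}A_2^{-1/P^*}\big)^n.$$
By (3.3), it is enough to find one positive multiple of $U$ for which $J\ge s_n|D|$.

**Step 3: calibration.** Let $u(|z|)$ be the symmetric decreasing rearrangement of $U$. The function $u$ is Lipschitz. It decreases strictly on some interval $[0,R]$ and vanishes on $[R,\infty)$. The function $v(r)=r^\alpha u(r)$ is absolutely continuous, with $v(0)=v(R)=0$.

Multiply $U$ by a constant so that $\max v=v(r_0)=\bar v$. Define
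$$
\psi(r)=\begin{cases}\psi_-(v(r)),&0<r\le r_0,\\ \psi_+(v(r)),&r_0<r<R.\end{cases}
$$
Define a Borel function $\gamma\geq0$ by $\gamma(u(r))=r^{-n/P'}\psi(r)$ for $0<r<R$, and $\gamma=0$ elsewhere. Young's inequality and (3.1) give
$$
\frac{c^{1-P}|\nabla U|^P}P-\frac{bU^{P^*}}{P^*}\ge\gamma(U)|\nabla U|-G\Big(\frac{\gamma(U)^{P'}}{P'},\frac{U^{P^*}}{P^*}\Big).
$$
By the coarea formula, the isoperimetric inequality and the identity $n-1-n/P'=\alpha$,
$$
\int\gamma(U)|\nabla U|\ge s_n\int_0^R\gamma(u)\,r^{n-1}(-u')\,dr=s_n\int_0^R\psi\Big(\frac{\alpha v}r-v'\Big)dr.
$$
By equimeasurability, the homogeneity of $G$, and $(v(r),\psi(r))\in D$,
$$
\int G\Big(\frac{\gamma(U)^{P'}}{P'},\frac{U^{P^*}}{P^*}\Big)
=s_n\int_0^RG\Big(\frac{\psi^{P'}}{P'},\frac{v^{P^*}}{P^*}\Big)\frac{dr}r
\le s_n\int_0^R\alpha v\psi\,\frac{dr}r<\infty.
$$
Subtract, and change variables on $(0,r_0)$ and on $(r_0,R)$. The change of variables does not require $v$ to be monotone, since $v$ is absolutely continuous and $\psi_\pm$ are bounded Borel functions. We obtain
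$$
J(U)\ge-s_n\int_0^R\psi v'\,dr=s_n\int_0^{\bar v}(\psi_+-\psi_-)\,dv=s_n|D|.
$$
This proves (3.2).

**Step 4: equality.** For the stated $U,c,b$, write $r=|z|$. Then $g=cr^{P'}+b$ and $g'=P'cr^{P'-1}$ a.e. Hence
$$c^{1-P}|\nabla U|^P=(\alpha P')^Pcr^{P'}g^{-n},\qquad bU^{P^*}=bg^{-n}.$$
Integration by parts gives
$$nI=-\int z\cdot\nabla(g^{1-n})=(n-1)P'\int cr^{P'}g^{-n}.$$
Since $\int(cr^{P'}+b)g^{-n}=I$, it follows that
$$
A_1=\frac{(\alpha P')^P}{P'}\cdot\frac{nI}{n-1},\qquad A_2=\frac1{P^*}\cdot\frac{nI}{n-1}.
$$
Thus $U\in D^{1,P}$ and $A_1^{1/P}A_2^{-1/P^*}=\sigma_G$. ∎

For $G=X+Y$, the proposition gives $\sigma_G=S_P$. Consequently, for $\Theta>0$, the constant (1.3) equals $\sigma_G$ with
$$
G(X,Y)=(1-\Theta)X+\Theta\max\{X+Y,\ M^{-P'}X+M^{P^*}Y\}.\tag{3.4}
$$

## 4. Blowing up the exponents

In Sections 4–6, $p$ is log-Hölder continuous and $x\in\overline\Omega$ is fixed. The symbols $P,M,\Theta,\Gamma,\kappa$ refer to $x$, and $\alpha$ is again the function $n/p^*$.

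Let $y_j\to x$ and $r_j\to0$, with $\Omega\cap B_{r_j}(y_j)\neq\emptyset$. Write $\xi=y_j+r_jz$ and put
$$
R_j=\log(1/r_j),\qquad\Omega_j=\{z\in B_{R_j}:\xi\in\Omega\},\qquad\alpha_j=\sup_{z\in\Omega_j}\alpha(\xi).
$$
On $\Omega_j$ define
$$
p_j(z)=p(\xi),\quad q_j(z)=q(\xi),\quad w_j(z)=r_j^{\alpha(\xi)-\alpha_j},\quad h_j(z)=r_j^{\alpha(\xi)(p^*(\xi)-q(\xi))}.
$$
Outside $\Omega_j$ set $p_j=P$, $q_j=P^*$, $w_j=1$ and $h_j=0$.

For $v_j\in W$ let $U_j(z)=r_j^{\alpha_j}v_j(y_j+r_jz)$. Since $n=(\alpha+1)p=\alpha p^*$, we have on $B_{R_j}$ the exact identities
$$
|\nabla v_j|^p\,d\xi=|w_j\nabla U_j|^{p_j}dz,\qquad
|v_j|^q\,d\xi=h_j|w_jU_j|^{q_j}dz,\qquad
|v_j|^{p^*}d\xi=|w_jU_j|^{p_j^*}dz.\tag{4.1}
$$
Because $\log(2R_jr_j)/\log r_j\to1$, the definition of $M$ gives
$$1\le w_j\le M+o(1).\tag{4.2}$$
Also $0\le h_j\le1$, and $p_j\to P$ uniformly. On the set $\{q_j\le p_j^*-\delta\}$ we have $h_j\le r_j^{\delta\min\alpha}$. Hence, for every $T$,
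$$
\sup_z\ \sup_{0\le t\le T}\ h_j(z)\,|t^{q_j(z)}-t^{P^*}|\to0.\tag{4.3}
$$
Passing to a subsequence, we may assume that weakly-\* in $L^\infty(\mathbb R^n)$,
$$
w_j^P\rightharpoonup a,\qquad h_jw_j^{P^*}\rightharpoonup b,\qquad w_j^{-P'}\rightharpoonup c,\qquad h_j\rightharpoonup h.
$$

**Lemma 4.1.** *Almost everywhere, $h\le\Theta$ and $c\ge M^{-P'}$. Moreover, (3.1) holds with $G$ given by (3.4).*

*Proof.* Fix a ball $B_\rho(z_0)$ and put $\theta_j=\log(\rho r_j)/\log r_j$, so that $\theta_j\to1$. For large $j$, the mean of $h_j^{\theta_j}$ over $B_\rho(z_0)$ is the quantity in the definition of $\Theta$ for the ball $B_{\rho r_j}(y_j+r_jz_0)$. Since $t^{\theta_j}\to t$ uniformly on $[0,1]$, the mean of $h$ over $B_\rho(z_0)$ is at most $\Theta$. So $h\le\Theta$ a.e. The bound on $c$ follows from (4.2).

Fix $X,Y\ge0$ and put
$$F(s)=\max\{X+sY,\ M^{-P'}X+sM^{P^*}Y\}.$$
The expression $w^{-P'}X+sw^{P^*}Y$ is convex in $w$, so it is at most $F(s)$ for $1\le w\le M$. The function $F$ is convex, with $F(0)=X\le F(1)$. By (4.2),
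$$
w_j^{-P'}X+h_jw_j^{P^*}Y\le X+h_j\,(F(1)-X)+o(1)
$$
uniformly. In the limit,
$$cX+bY\le X+\Theta(F(1)-X)=G(X,Y)\quad\text{a.e.}$$
Apply this to rational $X,Y$ and use continuity. ∎

For fixed $U\in C_c^\infty(\mathbb R^n)$ with support in $\Omega_j$ for all large $j$, take $v_j(\xi)=r_j^{-\alpha_j}U(z)$. By (4.1)–(4.3), this sequence concentrates at $x$ with masses $\big(\int a|\nabla U|^P,\int b|U|^{P^*}\big)$. Lemma 2.1 gives
$$
\int b|U|^{P^*}\le\Gamma\Big(\int a|\nabla U|^P\Big)^\kappa.\tag{4.4}
$$

## 5. The lower bound in Theorem B

We may assume $\Sigma(x)<\infty$, that is, $\Gamma>0$. By Lemma 2.1, after taking absolute values, there are compactly supported Lipschitz functions $v_j\ge0$ that concentrate at $x$ with masses $(1,\Gamma)$.

Following Lions [2], choose $r_j$ and $y_j$ so that
$$
\int_{B_{r_j}(y_j)}v_j^q=\max_y\int_{B_{r_j}(y)}v_j^q=\tfrac12N(v_j).
$$
Then $r_j\to0$ and $y_j\to x$. We use the notation of Section 4.

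Let $\hat\mu_j$ and $\hat\nu_j$ be the images of $|\nabla v_j|^pd\xi$ and $v_j^qd\xi$ under $\xi\mapsto z$. Along a subsequence they converge on the sphere $\mathbb R^n\cup\{\infty\}$ to measures $\hat\mu$ and $\hat\nu$, of total masses $1$ and $\Gamma$. The normalization gives
$$
\hat\nu(\overline B_1)\ge\Gamma/2,\qquad\hat\nu(B_1(z))\le\Gamma/2\quad(z\in\mathbb R^n).\tag{5.1}
$$

**Step 1: $\hat\mu$ and $\hat\nu$ have no atoms, even at $\infty$.** Let $\phi:\mathbb R^n\to[0,1]$ be Lipschitz and constant near $\infty$. Put $\phi_j(\xi)=\phi((\xi-y_j)/r_j)$. By Hölder's inequality, (2.1), and the scale invariance of the $L^n$ norm of the gradient,
$$
\|v_j\nabla\phi_j\|_{p(\cdot)}\le2\|v_j\|_{p^*(\cdot)}\|\nabla\phi_j\|_n\le C\|\nabla\phi\|_n .
$$
Thus $(\phi_jv_j)$ concentrates at $x$. Since $p\to P$ uniformly on the supports,
$$\limsup_j\|\phi_j\nabla v_j\|_{p(\cdot)}\le\hat\mu(\operatorname{supp}\phi)^{1/P}.$$
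Lemma 2.1 now yields
$$
\hat\nu\big(\operatorname{int}\{\phi=1\}\big)\le\Gamma\Big(\hat\mu(\operatorname{supp}\phi)^{1/P}+C\|\nabla\phi\|_n\Big)^{P^*},\tag{5.2}
$$
where interior and support are taken in the sphere.

For $z_0\in\mathbb R^n$, let $\phi$ equal $1$ on $B_{\varepsilon^2}(z_0)$, vanish outside $B_\varepsilon(z_0)$, and be affine in $\log|z-z_0|$ in between. For $z_0=\infty$, use the inverted function. In both cases
$$\|\nabla\phi\|_n^n=s_n(\log(1/\varepsilon))^{1-n}\to0\quad\text{as }\varepsilon\to0.$$
Apply (5.2) to $\phi$ and to $1-\phi$, and let $\varepsilon\to0$. With $m=\hat\mu(\{z_0\})$ we obtain
$$
\hat\nu(\{z_0\})\le\Gamma m^\kappa,\qquad\Gamma-\hat\nu(\{z_0\})\le\Gamma(1-m)^\kappa .
$$
Since $\kappa>1$, adding these forces $m\in\{0,1\}$. If $m=1$, then $\hat\nu=\Gamma\delta_{z_0}$, which contradicts (5.1). So $m=0$ and $\hat\nu(\{z_0\})=0$.

**Step 2: the limit profile and its energy.** By (4.1), (2.1) and $w_j\geq1$,
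$$\int_{B_{R_j}}\big(|\nabla U_j|^{p_j}+U_j^{p_j^*}\big)\le C.$$
On each fixed ball, $U_j$ is therefore eventually bounded in $W^{1,s}$ for every $1<s<P$. Along a subsequence, $U_j\to U$ weakly in these spaces, a.e., and in $L^t_{\rm loc}$ for every $t<P^*$. By Fatou's lemma, $U\in L^{P^*}(\mathbb R^n)$.

Let $Z$ be a bounded measurable vector field with compact support. Young's inequality gives
$$Z\cdot\nabla U_j\le\frac{|w_j\nabla U_j|^{p_j}}{p_j}+\frac{|Z/w_j|^{p_j'}}{p_j'}.$$
Integrating and passing to the limit,
$$\int Z\cdot\nabla U\le\frac1P+\frac1{P'}\int c|Z|^{P'}.$$
Choose $Z=c^{1-P}|\nabla U|^{P-2}\nabla U\,1_{K}$, where $K=\{|z|+|\nabla U|\le k\}$. On $K$, both $Z\cdot\nabla U$ and $c|Z|^{P'}$ equal $c^{1-P}|\nabla U|^P$. Rearranging and letting $k\to\infty$, we get
$$\int c^{1-P}|\nabla U|^P\le1.\tag{5.3}$$
In particular, $U\in D^{1,P}$.

**Step 3: large values of $U_j$ carry no mass.** We claim that for each $R$,
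$$
\lim_{T\to\infty}\limsup_j\ \hat\nu_j\big(B_R\cap\{U_j>2T\}\big)=0.\tag{5.4}
$$
Let $Q$ be a closed cube. Let $\phi$ be a smooth cut-off equal to $1$ on $Q$ and supported in the concentric cube $3Q$. Put
$$f_j=\phi_j\,(v_j-Tr_j^{-\alpha_j})_+,$$
and fix $t\in(P,P^*)$. The scaling used in (4.1) gives
$$
\limsup_jE(f_j)\le C\hat\mu(3Q)+C_Q\int_{3Q}\big((U-T)_++(U-T)_+^t\big),
$$
with $C$ independent of $Q$. The last integral tends to $0$ as $T\to\infty$.

At points corresponding to $Q\cap\{U_j>2T\}$ we have $v_j\le2f_j$. Lemma 2.1, applied to subsequences of $(f_j)$, therefore gives
$$
\lim_{T\to\infty}\limsup_j\hat\nu_j\big(Q\cap\{U_j>2T\}\big)\le C\hat\mu(3Q)^\kappa .
$$
Sum over the cubes of a grid that meet $B_R$. The cubes $3Q$ have bounded overlap, so the left side of (5.4) is at most $C\max_Q\hat\mu(3Q)^{\kappa-1}$. By Step 1, this tends to $0$ with the mesh of the grid. This proves (5.4).

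**Step 4: conclusion.** By (4.1) and (4.3),
$$
\hat\nu_j\big(B_R\cap\{U_j\le2T\}\big)\le\int_{B_R}h_jw_j^{P^*}\min(U_j,2T)^{P^*}+o(1)\longrightarrow\int_{B_R}b\min(U,2T)^{P^*}.
$$
Together with (5.4), this gives $\hat\nu(B_R)\le\int bU^{P^*}$. Since $\hat\nu(\{\infty\})=0$, we conclude that
$$\Gamma\le\int bU^{P^*}.$$
If $\Theta=0$, then $b=0$ by Lemma 4.1, which contradicts $\Gamma>0$. So $\Theta>0$. Lemma 4.1, Proposition 3.1 and (5.3) now give $\sigma(P,M,\Theta)\,\Gamma^{1/P^*}\le1$. This is the inequality $\Sigma(x)\ge\sigma(P,M,\Theta)$. ∎

## 6. The upper bound in Theorem B

We may assume $\Theta>0$. Choose $y_j,r_j$ realizing the upper limit that defines $\Theta$, and apply Section 4. The mean of $h$ over $B_1$ is then $\Theta$. Since $h\le\Theta$, we have $h=\Theta$ a.e. in $B_1$.

Along a subsequence, some fixed ball $B'\subset B_1$ lies in every $\Omega_j$. This is clear if $x\in\Omega$. Otherwise, $\Omega_j$ meets $B_{1/2}$ for large $j$, because $h>0$ there. The cone condition then gives a ball of fixed radius in $\Omega_j\cap B_1$, and we pass to a subsequence along which the centres converge.

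Thus (4.4) holds for all $U\in C_c^\infty(B')$. Let $z_0\in B'$ be a Lebesgue point of $a$ and $b$. Test with $U((z-z_0)/\varepsilon)$, let $\varepsilon\to0$, and optimize over $U\in C_c^\infty(\mathbb R^n)$. Since $b\ge h=\Theta>0$ in $B'$, this gives
$$\Sigma(x)\le S_P\,a^{1/P}b^{-1/P^*}\quad\text{a.e. in }B'.\tag{6.1}$$

For every constant $m>0$, Young's inequality and (4.2) give
$$
w_j^P\le h_j\Big[\Big(1-\frac1\kappa\Big)m^P+\frac1\kappa m^{P-P^*}w_j^{P^*}\Big]+(1-h_j)M^P+o(1).
$$
Pass to the limit for rational $m$. By continuity, the resulting inequality holds a.e. for all $m$ simultaneously. At a.e. point of $B'$ choose $m=(b/\Theta)^{1/P^*}\ge1$. Then
$$
a\le\Theta m^P+(1-\Theta)M^P\le(b/\Theta)^{P/P^*}\big(\Theta+(1-\Theta)M^P\big).
$$
Inserting this in (6.1) completes the proof of Theorem B, and hence of Theorem A. ∎

## 7. Optimality and consequences

### Proof of Theorem C(a)

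Take $x=0$. Put
$$\ell=\log M,\qquad t_k=k!,\qquad r_k=e^{-t_k},\qquad f_k(s)=\min\{1,k(s-1)_+\}.$$
Define $p=n/(1+\alpha)$, where
$$
\alpha(\xi)=\frac n{P^*}+\ell\sum_{k\ge k_0}\frac{f_k(|\xi|/r_k)}{t_k}.\tag{7.1}
$$
For large $k_0$ we have $0<\min\alpha\le\max\alpha<n-1$. So $p$ is admissible and $p(0)=P$.

Let $|\xi-\xi'|=e^{-T}$ with $T\to\infty$, and consider $|\alpha(\xi)-\alpha(\xi')|$. The terms with $t_k<T-\sqrt T$ contribute at most
$$\ell e^{-\sqrt T}\sum_k \frac k{k!}=o(1/T).$$
If $m$ is the first remaining index, the other terms contribute at most
$$\ell\sum_{k\ge m}\frac1{k!}=\frac{\ell+o(1)}{m!}\le\frac{\ell+o(1)}T.$$
Hence $p$ is log-Hölder continuous and $M(0)\le M$.

Blow up with $y_j=0$ and radii $r_j$. For large $j$, the terms with $k<j$ vanish on $B_{R_jr_j}$. The terms with $k>j$ take their maximal values when $|\xi|\ge2r_{j+1}$. So for $z\ne0$ and large $j$,
$$w_j(z)=M^{1-f_j(|z|)}.$$
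Thus $w_j\to w$ a.e., where $w=M$ on $B_1$ and $w=1$ elsewhere. By (4.2), $M(0)=M$. By (4.4) and density,
$$
\Sigma(0)\le\inf_{0\neq U\in D^{1,P}}\frac{\|w\nabla U\|_P}{\|wU\|_{P^*}}.\tag{7.2}
$$

For $G$ as in (3.4) with $\Theta=1$, the extremal pair $(c,b)$ of Proposition 3.1 is $(M^{-P'},M^{P^*})$ on a centred ball and $(1,1)$ outside it. After a dilation, this pair is $(w^{-P'},w^{P^*})$. So the infimum in (7.2) equals $\sigma(P,M,1)$.

Theorem B gives the opposite inequality, since $\Theta(0)=1$. Lemma 2.1 provides a limit triple with equality in (1.4). ∎

### Proof of Theorem C(b)

Let $(y_k)$ be dense in $\Omega$, and let $f(z)=\min\{1,(2-|z|)_+\}$. Fix $\alpha_0\in(0,n-1)$ and a small $\varepsilon>0$. Define $p=n/(1+\alpha)$, where
$$
\alpha(\xi)=\alpha_0-\varepsilon\sum_{k\ge1}2^{-k}\omega(r_k)\,f\Big(\frac{\xi-y_k}{r_k}\Big).
$$
Choose the radii $r_k=e^{-t_k}\in(0,1)$ inductively, decreasing to $0$, so that:

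- $B_{3r_k}(y_k)\subset\Omega$ and $2^{-k}\omega(r_k)t_k\ge k$;
- the sum of the first $k-1$ terms, which is Lipschitz, oscillates by at most $1/t_k$ on $B_{3r_k}(y_k)$;
- $\omega(r_k)\le1/t_{k-1}$ for $k\geq2$.

By concavity, $\omega(r)\min\{1,d/r\}\le\omega(d)$. Hence $p$ has modulus $C\omega$.

On $B_{3r_k}(y_k)$, with $\xi=y_k+r_kz$, we have
$$\alpha(\xi)=\beta_k-\varepsilon2^{-k}\omega(r_k)f(z)+O(1/t_k)$$
for some constant $\beta_k$. Take $\phi\in C_c^\infty(B_3)$ with $\phi=1$ on $B_2$, and put $v_k(\xi)=r_k^{-\beta_k}\phi(z)$.

The weight $r_k^{\alpha(\xi)-\beta_k}$ is bounded where $\nabla\phi\ne0$, and it is at least $C^{-1}e^{\varepsilon k}$ on $B_1$. The computation in (4.1) therefore gives $E(v_k)=O(1)$ and $N(v_k)\to\infty$.

Given $\nu_0>0$, choose $\lambda_k>0$ with $N(\lambda_kv_k)=\nu_0$. Then $\lambda_k\to0$, so $E(\lambda_kv_k)\to0$. Along suitable subsequences, the masses $(0,\nu_0)$ thus occur at every point of $\overline\Omega$. Properties (i) and (ii) in the proof of Proposition 2.2 now give every triple $(0,0,\nu)$. ∎

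In particular, the hypothesis $S(\Omega)>0$ cannot be omitted from Proposition 2.2.

### Proof of Corollary D

Suppose $\Gamma\equiv0$. Proposition 2.2 then shows that $u_j\rightharpoonup0$ implies $N(u_j)\to0$, so the embedding is compact. If instead $\Gamma(x)>0$ for some $x$, Lemma 2.1 shows that it is not compact. By Theorem B, compactness is therefore equivalent to $\Theta\equiv0$.

Since $\overline\Omega$ is compact, $\Theta\equiv0$ means that the averages defining $\Theta$ tend to $0$ uniformly in $y$. Their integrand lies between $e^{-A\max\alpha}$ and $1$ on the set in (1.6). It is at most $e^{-A\min\alpha}$ off that set. So this condition is equivalent to (1.6) holding for all $A$. ∎

### Two examples

**1. The constant can exceed $S_{p(x)}$ on $\mathcal A$.** Let $x\in\Omega$ with $M(x)=1$, and suppose that near $x$
$$q(\xi)=p^*(\xi)-\frac{A}{\log(1/|\xi-x|)},\qquad A>0.$$
Outside $B_{\varepsilon r}(x)$, the integrand defining $\Theta(x)$ is at most $e^{-nA/P^*}+o(1)$. For $y=x$, its average tends to $e^{-nA/P^*}$. Hence $\Theta(x)=e^{-nA/P^*}$, and
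$$\Sigma(x)=S_P\exp\big(nA/(P^*)^2\big).$$
Together with Theorem C(a), this shows that $\Sigma(x)=S_{p(x)}$ can fail in either direction when $o(1/\log(1/t))$ is relaxed to $O(1/\log(1/t))$.

**2. A strict gap with $q\equiv p^*$.** In [5, §§1, 7] it is also asked whether $S(\Omega)<\inf\Sigma$ can hold when $q\equiv p^*$. It can, on every $\Omega$.

Keep only the $j$-th term of the sum in (7.1). The resulting exponent is Lipschitz and tends uniformly to $P$ as $j\to\infty$. By Theorem B and the continuity of $P\mapsto S_P$, we have $\inf\Sigma\to S_P$. On the other hand, the test functions that gave (7.2) show that
$$\limsup_jS(\Omega)\le\sigma(P,M,1)<S_P.$$
So the strict inequality holds for large $j$.
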